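# The exact order of the Schrijver–Gurvits bound for permanents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurvits's capacity inequality bounds from below the permanent of a nonnegative $n\times n$ matrix with at most $k$ nonzero entries per column. For each fixed $k\ge3$ we improve this bound by a factor of order $\sqrt{n/\log n}$, and we show that this is optimal. As a consequence, we determine the minimum number of perfect matchings in a $k$-regular bipartite multigraph up to an absolute constant factor, uniformly for $3\le k\le n$.

## 1. Introduction

### Previous results

Put $g(k)=(1-1/k)^{k-1}$ and $\operatorname{Cap}(p)=\inf_{x>0}p(x)/(x_1\cdots x_n)$. The main theorem of Gurvits [1] (see also [2]) concerns a homogeneous POS-hyperbolic polynomial $p$ of degree $n$ whose degree in $x_j$ is at most $k_j$. It states that
$$
\frac{\partial^np}{\partial x_1\cdots\partial x_n}\ \ge\ \operatorname{Cap}(p)\prod_{j=1}^n g\bigl(\min(k_j,n+1-j)\bigr).\tag{1}
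$$
Its principal case is $p=\prod_i\sum_ja_{ij}x_j$. The left side is then $\operatorname{per}A$, and we write $\operatorname{Cap}(A)$ for the capacity. When all $k_j$ equal $k\le n$, the product in (1) is
$$g(k)^{n-k}\,k!/k^k=\Theta(\sqrt k)\,g(k)^n.$$

Let $\Lambda(k,n)$ be the set of nonnegative integer $n\times n$ matrices with all row and column sums equal to $k$. Define $Q(k,n)$ by
$$
\min_{A\in\Lambda(k,n)}\operatorname{per}A=Q(k,n)\left(\frac{(k-1)^{k-1}}{k^{k-2}}\right)^n .
$$
Voorhoeve [3], for $k=3$, and Schrijver [4], for all $k$, proved that $Q\ge1$. Inequality (1) and the averaging argument of Schrijver and Valiant [5] give
$$c\sqrt k\le Q(k,n)\le C\sqrt n.$$
Wanless [6] showed that the exponential rate is the same for $0$–$1$ matrices.

For doubly stochastic $A$, Gurvits [7] deduced from [4] the Bethe bound
$$\operatorname{per}A\ge B(A):=\prod_{i,j}(1-a_{ij})^{1-a_{ij}}.$$
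Improvements are known under structural assumptions, such as the presence of many short cycles [8, 9]. The multiplicative factor in Schrijver's bound was revisited in 2026 in [10], where (1) is still the benchmark. To my knowledge, it was not known for any fixed $k$ whether $Q(k,n)$ is unbounded.

### New results

Throughout, $c$, $C$ and all implied constants are positive and absolute.

**Theorem 1.** Let $3\le k\le n$. Let $A$ be a nonnegative $n\times n$ matrix whose $j$th column has at most $k_j$ nonzero entries, where $k\le k_j\le n$. Then
$$
\operatorname{per}A\ \ge\ c\sqrt{\frac{n\log k}{\log n}}\ \operatorname{Cap}(A)\prod_{j=1}^n g(k_j).
$$

This follows from a strengthening of the Bethe bound which needs no sparsity.

**Theorem 2.** Let $1/n\le\tau\le2/5$. Let $A$ be doubly stochastic, and suppose that its entries exceeding $\tau$ have sum at most $n^{9/10}$. Then
$$\operatorname{per}A\ \ge\ c\sqrt{\frac{n\log(1/\tau)}{\log n}}\ B(A).$$

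**Theorem 3.** Uniformly for $3\le k\le n$,
$$Q(k,n)=\Theta\left(\sqrt{\frac{n\log k}{\log n}}\right).$$
For large $n$ and $k\le n^{1/20}$, this order is attained by $0$–$1$ matrices.

When all $k_j=k$, Theorem 1 improves (1) by an unbounded factor whenever $n/k\to\infty$. The assumption $k\ge3$ is necessary, since $Q(2,n)=2$.

The improvement is proved for products of linear forms. I do not know whether it holds for all hyperbolic polynomials. By Theorem 3, no improvement of larger order can hold in either class.

**Method.** Like Csikvári [11] and Lelarge [12], we study random matchings that need not be perfect. The gain over the Bethe bound is an integral of correlations between the two ends of a deleted edge. We show that if $N$ vertices per side are unmatched on average, this correlation is on average at least about $1/(2N)$. To do so, we move the two ends apart along non-backtracking walks and use positive semidefiniteness.

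The relation between Bethe corrections and cycles is familiar from loop calculus [13]. The logarithm in the answer was suggested by McKay's bound for spanning trees [14].

**Proof of Theorem 1 from Theorem 2.** If $\operatorname{per}A=0$, then $\operatorname{Cap}(A)=0$ by (1). Otherwise some sequence of positive row and column scalings of $A$ converges to a doubly stochastic matrix [15]. Scaling preserves $\operatorname{per}/\operatorname{Cap}$, and the capacity is at most the product of the row sums. So it suffices to treat doubly stochastic $A$, for which $\operatorname{Cap}(A)=1$.

The function $(1-x)\log(1-x)$ has second derivative at least $1$. Hence
$$
\log B(A)\ge\sum_j\log g(k_j)+\frac12\sum_{a_{ij}>0}(a_{ij}-1/k_j)^2 .
$$
Take $\tau=\min(2/5,k^{-1/2})\ge6/(5k)$. An entry $a>\tau$ contributes at least $\tau a/72$ to the last term. If these entries sum to more than $n^{9/10}$, that term is at least $n^{2/5}/180$, and the Bethe bound suffices. Otherwise Theorem 2 applies. ∎

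## 2. Monomer correlations

Let $H$ be a bipartite graph with sides $L,R$ and positive edge weights $\lambda_e$. Subgraphs inherit these weights. Define
$$
Z_H(t)=\sum_{M\text{ matching}}\ \prod_{e\in M}\lambda_e\prod_{v\text{ unmatched}}t_v .
$$
Let $\sigma(u,v)$ be $1$ if $u,v$ are on the same side, and $-1$ otherwise. Put
$$
p^H(u)=\frac{Z_{H-u}}{Z_H},\qquad
\rho^H(u,v)=\frac{Z_HZ_{H-u-v}}{Z_{H-u}Z_{H-v}},\qquad
K^H=\sigma\,(1-\rho^H),
$$
with $\rho^H(u,u)=0$. We extend $K^H$ bilinearly to vectors and omit the superscript when it is clear. Unless stated otherwise, all quantities and derivatives are evaluated at $t=\mathbf1$.

We use two facts from Heilmann and Lieb [16]. First, $Z_H(t)\ne0$ when every $t_v$ has positive real part. Second, there is the polynomial identity
$$
Z_{H-u}Z_{H-v}K(u,v)=\sum_{P:u\to v}\lambda(P)\,Z_{H-P}^2 .\tag{2}
$$
The sum is over paths, $\lambda(P)$ is the product of the edge weights, and $H-P$ deletes the vertices of $P$. (The identity follows by induction on expanding at $u$.) In particular, $K\ge0$ entrywise.

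**Lemma 4.**

(a) The restriction of $K$ to $L\times L$ is positive semidefinite.

(b) $\sum_rp(r)K(r,u)=1$ for every $u$.

(c) For $b\notin\{u,v\}$,
$$\left|\sqrt{K^{H-b}(u,v)\rho(u,b)\rho(v,b)}-\sqrt{K(u,v)}\right|\le\sqrt{K(u,b)K(v,b)}.$$

*Proof.* Counting unmatched vertices gives
$$Z_H(\omega t_L,\omega^{-1}t_R)=\omega^{|L|-|R|}Z_H(t).\tag{3}$$

(a) Let $d\in\mathbb R^L$ and let $z$ be nonreal. The numbers $1$ and $1+zd_u$ lie on a line avoiding $0$, so one rotation moves them all into the right half-plane. By (3), $Z_H(\mathbf1+zd,\mathbf1)\neq0$. This polynomial in $z$ is therefore real-rooted. Its second logarithmic derivative at $0$ is thus nonpositive, and it equals $-\sum d_ud_vp(u)p(v)K(u,v)$.

(b) Direct differentiation gives
$$\partial_{t_r}\log p(u)=-\sigma(r,u)p(r)K(r,u).\tag{4}$$
For $u\in L$, the substitution in (3) multiplies $p(u)$ by $\omega^{-1}$. Differentiate at $\omega=1$. The case $u\in R$ is symmetric.

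(c) The vector $z(t_b)=(\sqrt{\lambda(P)}Z_{H-P})_{P:u\to v}$ is affine in $t_b$. Its derivative $z'$ is the corresponding vector for $H-b$. At the root $t_b=t^*$ of $Z_H$,
$$z(t^*)=z(1)-z'/p(b).$$
By (2),
$$\|z(t^*)\|^2=|Z_{H-u}(t^*)Z_{H-v}(t^*)|=Z_{H-u}Z_{H-v}K(u,b)K(v,b).$$
Apply the triangle inequality, evaluate the other two norms by (2), and divide by $\sqrt{Z_{H-u}Z_{H-v}}$. ∎

For an edge $f=uv$, let $y_f=\lambda_fp(u)p^{H-u}(v)$ be the probability that the random matching contains $f$. Put $\gamma_f=K^{H-f}(u,v)$. Writing $y=y_f$ and $\gamma=\gamma_f$, the definitions give
$$
p^{H-f}(u)=\frac{p(u)}{1-y},\qquad p^{H-v}(u)=(1+\gamma)p^{H-f}(u),\qquad y(1-y)=\lambda_fp(u)p(v)(1+\gamma).\tag{5}
$$

Fix a *source* vertex $r$ of $H$. For a subgraph $F$, define
$$\phi^F(u)=\frac{p^F(r)}{p^H(r)}K^F(r,u)\ge0,$$
with value $0$ if $r\notin F$. Write $\phi=\phi^H=K(r,\cdot)$. For $f=uv$, put $h_u=\phi^{H-f}(u)$ and $\psi_u=\phi^{H-v}(u)$, and define $h_v,\psi_v$ symmetrically.

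**Lemma 5.** With sums taken over neighbours $w$ of $u$,
$$\frac{\gamma}{1+\gamma}=\sum_{w\ne v}\frac{y_{uw}}{1-y}K^{H-u}(v,w),\tag{6}$$
$$\phi(u)=1_{r=u}+\sum_wy_{uw}\phi^{H-u}(w)=(1-y)h_u+y\psi_v,\tag{7}$$
$$\phi(u)+\phi(v)=\psi_u+\psi_v,\tag{8}$$
$$\left|\sqrt{(1+\gamma)\psi_u}-\sqrt{h_u}\right|\le\sqrt{\gamma h_v}.\tag{9}$$
If $y\le5/6$ and $\gamma\le1$, put $\vartheta=y/(1-y)$ and $E=\sqrt\gamma\,(\phi(u)+\phi(v))$. Then
$$\psi_u=h_u+O(E),\qquad\phi(u)=\vartheta\phi(v)+(1-\vartheta)h_u+O(E).\tag{10}$$

*Proof.* We use the recursion
$$1/p^F(u)=t_u+\sum_{w:\,uw\in F}\lambda_{uw}p^{F-u}(w).$$
Subtracting its instances for $H-f$ and $H-v$ gives (6). Differentiating its instances for $H$ and $H-f$ by means of (4) gives (7). Differentiating $p(u)p^{H-u}(v)=p(v)p^{H-v}(u)$ gives (8).

For $r\ne v$, inequality (9) is Lemma 4(c) in $H-f$, applied to the pair $r,u$ with $b=v$. For $r=v$ we have $\psi_u=0$ and $h_u=\gamma h_v$, so (9) holds as well.

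Finally, if $y\le5/6$, then (7) gives $h_u\le6\phi(u)$ and $h_v\le6\phi(v)$. So (9) implies the first part of (10). Now (7) reads $\phi(u)=(1-y)h_u+yh_v+O(E)$, and symmetrically for $v$. Eliminating $h_v$ gives the second part. ∎

## 3. Reduction to a correlation bound

Let $A$ and $\tau$ be as in Theorem 2, and put $T=\log n/\log(1/\tau)\ge1$. Mixing $A$ with the matrix whose entries are all $1/n$ preserves the hypothesis. By continuity, we may therefore assume that all entries are positive. We index them by the edges of $G=K_{n,n}$.

For $y$ in the matching polytope of $G$, let $S(y)$ be the maximum entropy of a random matching with edge marginals $y$. This function is continuous. By the standard duality for finite exponential families, each interior point $y$ is the marginal vector for unique positive weights $\lambda$, and $\partial S/\partial y_e=-\log\lambda_e$. With $p(v)=1-\sum_{e\ni v}y_e$, define
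$$
\Psi(y)=S(y)+\sum_e\bigl[y_e\log y_e-(1-y_e)\log(1-y_e)\bigr]+\sum_vp(v)\log p(v).
$$
By (5),
$$\partial\Psi/\partial y_e=\log(1+\gamma_e)\ge0 .$$
Since $\Psi(0)=0$, it follows that $\Psi\ge0$. A random matching with marginals $a$ is perfect, so Jensen's inequality gives
$$\log\operatorname{per}A\ge S(a)+\sum_ea_e\log a_e=\log B(A)+\Psi(a).$$

For $0<\alpha<1$, set
$$
y_e=a_e-\alpha a_e(1-a_e),\qquad V=\sum_ea_e(1-a_e),\qquad\pi_e=\frac{a_e(1-a_e)}V,\qquad N=\alpha V .
$$
Give $G$ the weights that realize $y$. Then $p(v)=N\sum_{e\ni v}\pi_e$. Integrating along this path gives
$$
\Psi(a)\ge V\int_0^1\Gamma\,d\alpha,\qquad\text{where}\quad\Gamma=\sum_e\pi_e\log(1+\gamma_e).\tag{11}
$$

**Proposition 6.** There are absolute constants $N_0,c_0>0$ such that, if $N\ge N_0$ and $\alpha\le c_0/T$, then
$$\Gamma\ge\frac{1-O(\varepsilon)}{2N},\qquad\text{where}\quad\varepsilon=T\alpha+\alpha^{1/4}+N^{-1/40}.$$

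**Proof of Theorem 2.** If $n/T$ is bounded, then $\Psi(a)\ge0$ suffices. Otherwise $n$ is large, and $V\ge\frac35(n-n^{9/10})\ge n/2$. Restrict (11) to $N_0/V\le\alpha\le c_0/T$. On this interval $\int\varepsilon\,d\alpha/\alpha=O(1)$. Hence $\Psi(a)\ge\frac12\log(n/T)-O(1)$. ∎

## 4. Proof of Proposition 6

We may assume $\Gamma\le1/N$. Since $n\ge N\ge N_0$, we also have $V\ge n/2$. Put
$$\zeta=N^{-1/10},\qquad\eta=\alpha+\zeta,\qquad\kappa=\tfrac53\tau+\zeta\le0.7,$$
and let $s$ be the least integer with $\kappa^s\le N^{-2}$.

Clearly $s=O(\log N)$. Also $s=O(T)$, because either $\kappa\le2\zeta$ or $\kappa\le\min(0.7,10\tau/3)$. Thus
$$s\eta+s^4\zeta+\eta^{1/4}=O(\varepsilon).$$
We choose $N_0,c_0$ so that this quantity is sufficiently small. All walks below have length at most $2s$.

### 4.1 Good walks

Consider the non-backtracking walk $v_0,v_1,\dots$ with directed edges $e_m=(v_{m-1},v_m)$ and transition probabilities
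$$\Pr\bigl((u,v)\to(v,w)\bigr)=\frac{a_{vw}}{1-a_{uv}}\qquad(w\ne u).$$
Choose $e_1$ with law $\pi$, directed out of either prescribed side. Then every $e_m$ has law $\pi$, and $v_m$ has law $p/N$ on its side. Write $\mathbb E_m$ for expectation given $e_1,\dots,e_m$.

Call an edge $e$ *light* if $a_e\le\tau$, and *fine* if in addition $\gamma_e\le\zeta^9$. The hypothesis on $A$ and Markov's inequality give
$$\pi(\text{edges that are not fine})=O(\zeta).\tag{12}$$
For light $e$ and any edge $f$,
$$\frac{y_f}{1-y_e}=(1+O(\alpha))\frac{a_f}{1-a_e}.\tag{13}$$

Given a graph $H$ and a source, write
$$\phi_m=\phi(v_m),\qquad h_m=\phi^{H-e_m}(v_m),\qquad\psi_m=\phi^{H-v_{m-1}}(v_m).$$
By (7), with marginals computed in $H$,
$$h_m\ge\sum_{w\ne v_{m-1}}\frac{y_{v_mw}}{1-y_{e_m}}\phi^{H-v_m}(w).\tag{14}$$

A walk is *good* if all its edges are fine and, for every $i<m$, the value of $h_m$ in $G$ with source $v_i$ is at most $\zeta^8$. Subwalks of good walks are good. Let $\mathcal G_m$ be the event that the first $m$ steps form a good walk.

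**Lemma 7.** On a good walk, $K(v_0,v_m)\le\kappa^m+7\zeta^8$. In particular, $v_m\ne v_0$ for $m\ge1$. Moreover, $\Pr(\mathcal G_{2s})=1-O(s^4\zeta)$.

*Proof.* Work in $G$ with source $v_0$. On a good walk, (10) gives $\phi_m\le\kappa\phi_{m-1}+2\zeta^8$. Since $\phi_0=1$, the first claim follows.

Let $x_m=\mathbb E[h_m;\ \mathcal G_{m-1},\ e_m\text{ fine}]$. By (5), $x_1\le2\zeta^9$. By (13) and (14),
$$\mathbb E[\psi_{m+1};\mathcal G_m]\le(1+O(\alpha))x_m.$$
On $\mathcal G_m$ we have $\phi_m\le1$. If in addition $e_{m+1}$ is fine, then (7) and (9) give
$$\sqrt{h_{m+1}}\le\sqrt{(1+\zeta^9)\psi_{m+1}}+\sqrt{2\zeta^9}.$$
Minkowski's inequality yields $\sqrt{x_{m+1}}\le(1+O(\eta))\sqrt{x_m}+\sqrt{2\zeta^9}$. Hence $x_m=O(s^2\zeta^9)$, and
$$\Pr(\mathcal G_{m-1},\ e_m\text{ fine},\ h_m>\zeta^8)=O(s^2\zeta).$$
If a walk has only fine edges but is not good, then a shortest subwalk that is not good satisfies this event. Stationarity, a union bound over the $O(s^2)$ subwalks, and (12) complete the proof. ∎

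### 4.2 Deleting the initial vertex

Put $\theta(e)=a_e/(1-a_e)$ for light $e$, and $\theta(e)=0$ otherwise. Thus $\theta\le\min(\kappa,2/3)$.

Let $o=v_0$, and let primes refer to $G'=G-o$. Abbreviate $y_{e_m},\gamma_{e_m},\theta(e_m)$ to $y_m,\gamma_m,\theta_m$. Set $y'_1=0$ and $\vartheta'_m=y'_m/(1-y'_m)$.

**Lemma 8.** Along a good walk, $y'_m\le5/6$ and $\vartheta'_m=\theta_m+O(\kappa^m+\eta)$. For $m\ge2$,
$$\gamma'_m=O(\zeta^8),\qquad\frac{y'_m}{1-y'_{m-1}}=(1+O(\eta))\frac{a_{e_m}}{1-a_{e_{m-1}}}.$$

*Proof.* Put
$$\rho_m=\rho^G(o,v_m),\qquad\beta_m=\frac{p^{G-e_m}(o)}{p^G(o)}=\frac{1-y'_m}{1-y_m}.$$
For an endpoint $u\ne o$ of $e_m$, we have $\rho^{G-e_m}(o,u)=\rho^G(o,u)/\beta_m$. So the goodness condition for source $o$ says exactly that
$$|\beta_m-\rho_m|\le\zeta^8.$$
Lemma 7 gives $|\rho_m-1|\le\kappa^m+7\zeta^8$. Hence $|\beta_m-1|\le\kappa^m+8\zeta^8$, which proves the first two claims.

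Let $m\ge2$. In $G-e_m$, we have $\rho(o,v_m)=1+O(\zeta^8)$, while $\rho(o,v_{m-1})$ lies between two positive constants. Lemma 4(c) in this graph, with $b=o$, gives $\sqrt{\gamma'_m}=O(\sqrt{\gamma_m}+\zeta^4)=O(\zeta^4)$.

Finally, the last identity in (5), applied in both $G$ and $G'$, gives
$$\frac{y'_m}{y_m}\beta_m=\rho_{m-1}\rho_m\frac{1+\gamma'_m}{1+\gamma_m}.$$
Thus $y'_m/y_m=(1+O(\zeta^8))\beta_{m-1}$. Now apply (13). ∎

### 4.3 A mean value inequality

Define functions on directed edges by $w_0=1/(1-\theta)$, $b_0=\theta/(1-\theta)$ and, for $d\ge1$,
$$
\bar b_d(e)=\mathbb E[b_{d-1}(e_2)\mid e_1=e],\qquad w_d=\frac1{1+(1-\theta)\bar b_d},\qquad b_d=\theta\,\bar b_d\,w_d .
$$
Then $w_0\le3$. For $d\ge1$, induction gives $\bar b_d\le3\kappa^d$ and $1-3\kappa^d\le w_d\le1$.

Give a walk of length $\ell$ the weight
$$W_\ell=\prod_{m=1}^\ell w_{\ell-m}(e_m)\le3.$$
Since $w_0=1+b_0$ and $w_d(1+\bar b_d)=1+b_d$,
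$$\mathbb E_1W_\ell=1+b_{\ell-1}(e_1)\ge1.\tag{15}$$
Define a nonnegative vector, of total mass at most $3$, by
$$\nu^\ell_{ov}(u)=\mathbb E\bigl[W_\ell;\ \mathcal G_\ell,\ v_\ell=u\ \big|\ e_1=(o,v)\bigr].$$

**Lemma 9.** For $s\le\ell\le2s$ and every $r\ne o$,
$$K^{G-o}(r,\nu^\ell_{ov})\le(1+O(\varepsilon))K^{G-o}(r,v).$$

*Proof.* Condition on $e_1=(o,v)$. We may assume that $\mathcal G_1$ holds. Work in $G'$ with source $r$, so that $h_1=\phi_1=K'(r,v)$. Put $\phi_0=0$, and redefine $h_m$ and $\phi_m$ to be zero outside $\mathcal G_m$.

Discard from (14) the extensions that are not good, and apply (10) and Lemma 8. This gives
$$\mathbb E_mh_{m+1}\le h_m+O(\eta)(\phi_m+\mathbb E_m\phi_{m+1}).\tag{16}$$
On $\mathcal G_m$, (10) also gives
$$\phi_m=\vartheta'_m\phi_{m-1}+(1-\vartheta'_m)h_m+O(\eta)(\phi_{m-1}+\phi_m).$$
Using Lemma 8 and $h_m\le6\phi_m$, we obtain two inequalities, which also hold trivially outside $\mathcal G_m$:
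$$\phi_m\le(0.8+O(\kappa^m))\phi_{m-1}+2h_m,\tag{17}$$
$$\phi_m\le\theta_m\phi_{m-1}+(1-\theta_m)h_m+O(\kappa^m+\eta)(\phi_{m-1}+\phi_m).\tag{18}$$

Let $M=\max_{m\le\ell}\mathbb E\phi_m$. Since $\sum_m\kappa^m=O(1)$, iterating (17) gives $M=O(\max_{m\le\ell}\mathbb Eh_m)$. Iterating (16) gives $\mathbb Eh_m\le\phi_1+O(s\eta)M$. As $s\eta$ is small, $M=O(\phi_1)$.

Now let $U_m=h_m+b_{\ell-m}(e_m)\phi_{m-1}$. For $d=\ell-m\ge1$, the weights were chosen so that
$$w_d(e_m)\Bigl(h_m+\bar b_d(e_m)\bigl[\theta_m\phi_{m-1}+(1-\theta_m)h_m\bigr]\Bigr)=U_m .$$
Therefore (16), (18) and $\bar b_d\kappa^m\le3\kappa^\ell$ give
$$w_d(e_m)\,\mathbb E_mU_{m+1}\le U_m+O(\eta+\kappa^\ell)(\phi_{m-1}+\phi_m+\mathbb E_m\phi_{m+1}).$$
At the last step, (18) gives
$$w_0(e_\ell)\phi_\ell\le U_\ell+O(\eta+\kappa^\ell)(\phi_{\ell-1}+\phi_\ell).$$
Chain these inequalities, using $w_d\le1$ for $d\ge1$ and $U_1=\phi_1$. The result is
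$$\mathbb E[W_\ell\phi_\ell]\le\phi_1+O(s\eta)M=(1+O(\varepsilon))\phi_1.\qquad∎$$

### 4.4 An upper bound for the energy

Let $L_\ell$ be the side from which walks of length $\ell$ end in $L$. Define
$$
D_\ell=\sum_{o\in L_\ell}\sum_v\pi_{ov}K(\nu^\ell_{ov},\nu^\ell_{ov}),\qquad
C_\ell=\frac1V\sum_{o\in L_\ell}\sum_{v\ne w}a_{ov}a_{ow}K(\nu^\ell_{ov},\nu^\ell_{ow}).
$$

Let $s\le\ell\le2s$. If $u,u'$ are endpoints of good walks of length $\ell$ from $o$, then $K(o,u),K(o,u')\le8\zeta^8$ by Lemma 7. Lemma 4(c) and the inequality $(x+z)^2\le(1+\zeta)x^2+(1+\zeta^{-1})z^2$ give
$$K(u,u')\le(1+O(\zeta))K^{G-o}(u,u')+O(\zeta^{15}).$$
Applying Lemma 9 in each argument, we get
$$K(\nu^\ell_{ov},\nu^\ell_{ow})\le(1+O(\varepsilon))K^{G-o}(v,w)+O(\zeta/N).$$
Only light edges contribute to $C_\ell$. Thus (6), (13) and $\gamma/(1+\gamma)\le\log(1+\gamma)$ yield
$$C_\ell\le(1+O(\varepsilon))\Gamma+O(\zeta/N).\tag{19}$$

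Next fix $o\in L_\ell$. On the vertices $v$ for which $ov$ is light, consider the matrix
$$J_{vw}=1_{v\ne w}\,\frac{a_{ow}}{1-a_{ov}}.$$
It is substochastic, and it is self-adjoint for the weights $a_{ov}(1-a_{ov})$. Its quadratic form satisfies
$$\Bigl(\sum_va_{ov}x_v\Bigr)^2-\sum_va_{ov}^2x_v^2\ge-\kappa\sum_va_{ov}(1-a_{ov})x_v^2 .$$
So its spectrum lies in $[-\kappa,1]$, and $J^2\preceq\kappa I+(1-\kappa)J$.

Because $w_\ell\le1$ and subwalks of good walks are good, we have, coordinatewise,
$$\nu^{\ell+1}_{vo}\le\sum_wJ_{vw}\nu^\ell_{ow}.$$
Since $K$ is entrywise nonnegative, we may substitute this bound into $D_{\ell+1}$. Since $K$ is positive semidefinite on $L$, we may then apply the inequality for $J^2$ to the vectors $\nu^\ell_{ow}$. Summing over $o$ gives
$$D_{\ell+1}\le\kappa D_\ell+(1-\kappa)C_\ell .$$
Finally, $K\le1$ on $L\times L$, so $D_s\le9$. With (19) and $\kappa^s\le N^{-2}$, we obtain
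$$D_{2s}\le(1+O(\varepsilon))\Gamma+O(\zeta/N).\tag{20}$$

### 4.5 A lower bound for the energy

Let $\mu$ be the restriction of $p$ to $L$. Put $\chi(u)=K(\mu,u)$ and $x=K(\mu,\mu)/N$. By Lemma 4(b), $0\le\chi\le1$. The same lemma shows that $\mathbb E\chi(v_m)$ equals $x$ when $v_m\in L$, and $1-x$ when $v_m\in R$.

We first show that $\chi$ varies slowly. For an edge $uv$, put
$$d(u,v)=\sum_{r\in L\setminus\{u\}}p^{G-u}(r)K^{G-u}(r,v)-\chi(u)\ \in[-1,1].$$
Sum (8) and (7) over sources $r\in L$ with weights $p(r)$. This gives
$$d(u,v)=-d(v,u),\qquad\sum_vy_{uv}d(u,v)=p(u)\bigl(\chi(u)-1_{u\in L}\bigr).$$
Multiply the second identity by $\chi(u)$ and sum over $u$. We get
$$\Bigl|\sum_{e=uv}y_e\,d(u,v)\bigl(\chi(v)-\chi(u)\bigr)\Bigr|\le2N.$$
On a fine edge, summing (10) in the same way gives
$$\chi(v)-\chi(u)=(1-\vartheta)d(u,v)+O(\zeta),\qquad\tfrac13\le1-\vartheta\le1.$$
The remaining edges have total $y$-weight $O(\zeta V)$, by (12) and the hypothesis on $A$. Since $y_e\ge V\pi_e/2$, it follows that
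$$\sum_{e=uv}\pi_e\bigl(\chi(u)-\chi(v)\bigr)^2=O(\eta).$$
Hence $\mathbb E|\chi(v_m)-\chi(v_{m-1})|=O(\sqrt\eta)$. In particular, $x=\frac12+O(\sqrt\eta)$.

Take $\ell=2s$, start the walk in $L$, and put $j=\min(\ell,\lceil\eta^{-1/4}\rceil)$. Let $W^*$ be the product of the last $j$ factors of $W_\ell$. Then $W_\ell\ge(1-O(\kappa^j))W^*$, and $\mathbb E_{\ell-j+1}W^*\ge1$ by (15). Using Lemma 7,
$$
\mathbb E[W_\ell\chi(v_\ell);\mathcal G_\ell]\ \ge\ \mathbb E\chi(v_{\ell-j})-O(j\sqrt\eta+\kappa^j+s^4\zeta)\ \ge\ \tfrac12-O(\varepsilon).
$$
The left side equals $\sum_{o\in L}\sum_v\pi_{ov}K(\mu,\nu^\ell_{ov})$. Cauchy–Schwarz for $K$, followed by Jensen's inequality, now gives
$$D_{2s}\ge\frac{(\frac12-O(\varepsilon))^2}{K(\mu,\mu)}\ge\frac{1-O(\varepsilon)}{2N}.$$
Together with (20), this proves Proposition 6. ∎

## 5. Sharpness: proof of Theorem 3

The lower bound is Theorem 1 applied to $A/k$. For the upper bound, we condition the random multigraph of [5] on having no short cycles.

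Give each of the $n$ vertices on each side $k$ points. Join the left points to the right points by a uniformly random bijection. The resulting matrix $A\in\Lambda(k,n)$ satisfies
$$\mathbb E\operatorname{per}A=k^{2n}\Big/\binom{kn}{n}=O(\sqrt n)\,(kg(k))^n.\tag{21}$$

Put $\ell=\lfloor\log n/(20\log k)\rfloor$. If $\ell=0$ or $n$ is bounded, (21) suffices. Otherwise $k^{2\ell}\le n^{1/10}$ and $k^{2\ell+2}\le n^{1/5}$.

Call a cycle *short* if its length is at most $2\ell$; a double edge counts as a cycle of length $2$. Let $X$ be the number of short cycles. Let $\Pr^*$ be the law conditioned on containing a fixed perfect matching of the vertices, through specified points. We call its edges *planted* and all other edges *free*. By symmetry,
$$\mathbb E[\operatorname{per}A\mid X=0]=\mathbb E\operatorname{per}A\cdot\frac{\Pr^*(X=0)}{\Pr(X=0)}.\tag{22}$$

**Cycle counts.** For $j\le\ell+1$, the expected number of $2j$-cycles under $\Pr$ is, in falling factorial notation,
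$$\frac{(n)_j^2\,(k(k-1))^{2j}}{2j\,(kn)_{2j}}=\frac{(k-1)^{2j}}{2j}\bigl(1+O(j^2/n)\bigr).$$

Under $\Pr^*$, the free edges split a potential cycle into *blocks*, each a single vertex or a planted edge. Each block has $n-O(j)$ possible positions. Its two attachment points can be chosen in $(k-1)(k-2)$ ways for a vertex, and in $(k-1)^2$ ways for a planted edge. A set of $r$ compatible free edges is present with probability $1/((k-1)n)_r$.

Summing over cyclic patterns of planted and free edges, the expected number of $2j$-cycles is
$$
\frac{1+O(j^2/n)}{2j}\operatorname{tr}\begin{pmatrix}0&k-1\\1&k-2\end{pmatrix}^{2j}=\frac{(k-1)^{2j}+1}{2j}\bigl(1+O(j^2/n)\bigr).
$$
Thus $m=\mathbb EX$ and $m^*=\mathbb E^*X$ are both $O(n^{1/10})$, and
$$m^*-m=\tfrac12\log\ell+O(1).\tag{23}$$

**The denominator.** We use the lopsided local lemma for random bijections, in the form of Lu and Székely [17]. Consider events each asserting that a prescribed partial bijection $C$ is present. Two such events *conflict* if they cannot both occur. The lemma says that if numbers $x_C\in[0,1)$ satisfy
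$$\Pr(C)\le x_C\prod_{C'\text{ conflicting with }C}(1-x_{C'}),$$
then none of the events occurs with probability at least $\prod_C(1-x_C)$.

Conflicting cycles share a point. By symmetry, the short cycles sharing a point with a given one have total probability at most $\Delta=8\ell^2m/(kn)$. So $x_C=(1+4\Delta)\Pr(C)$ is admissible. Since $\Delta m=o(1)$,
$$\Pr(X=0)\ge ce^{-m}.\tag{24}$$

**The numerator.** Put $t=\lceil n^{1/4}\rceil$. Call a configuration *typical* if it does not contain $t$ vertex-disjoint cycles of length at most $2\ell+2$. Such a family uses $o(\sqrt n)$ edges, so a union bound gives
$${\Pr}^*(\text{not typical})\le2\,(Cn^{1/5})^t/t!\le e^{-t}.$$
In a typical configuration, every vertex on a cycle of length at most $2\ell+2$ is within distance $\ell+1$ of a fixed maximal disjoint family. There are therefore $O(t\ell k^{\ell+1})\le\sqrt n$ such vertices.

Call a potential short cycle $C$ *clean* for a configuration $\omega$ if:

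- its blocks are at pairwise distance greater than $2\ell+2$ in $\omega$; and
- none of its vertices lies on a cycle of $\omega$ of length at most $2\ell+2$.

For typical $\omega$ and any given pattern, the fraction of potential cycles that are not clean is
$$O(\ell n^{-1/2}+\ell^2k^{2\ell+2}/n)\le n^{-1/3}.$$

Form $\omega_C$ by inserting the free edges of $C$ one at a time. To insert an absent pair $xy$, replace the pairs $xy',x'y$ by $xy,x'y'$. If $\omega$ has law $\Pr^*$, then $\omega_C$ has law $\Pr^*(\,\cdot\mid C)$.

We claim that if $C$ is clean, then it is the only new short cycle. Consider the graph left after the replaced edges are removed. In it, the blocks of $C$ and the former partners of their attachment points are at pairwise distance at least $2\ell$. A shorter path would either join two blocks in $\omega$, or close a cycle of length at most $2\ell+2$ through one block.

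Each former partner meets just one new edge, so no edge $x'y'$ lies on a short cycle. A short cycle using a new edge of $C$ must therefore follow $C$ from block to block. Within a planted block it must use the planted edge, again by cleanness. This proves the claim, so $X(\omega_C)\le X(\omega)+1$.

For $F(z)=\mathbb E^*z^X$ and $0<z\le1$, it follows that
$$
F'(z)=\sum_C{\Pr}^*(C)\,\mathbb E^*z^{X(\omega_C)-1}\ge(1-n^{-1/3})\,m^*\,\bigl(F(z)-e^{-t}\bigr).
$$
Integrating, and using $F(1)=1$, we obtain
$${\Pr}^*(X=0)=F(0)\le e^{-t}+e^{-(1-n^{-1/3})m^*}=O(e^{-m^*}).\tag{25}$$

Combining (21)–(25) gives
$$\mathbb E[\operatorname{per}A\mid X=0]=O\bigl(\sqrt{n/\ell}\,\bigr)(kg(k))^n.$$
Some configuration with $X=0$ satisfies this bound. It has no double edges, so its matrix is a $0$–$1$ matrix. Since $kg(k)=(k-1)^{k-1}/k^{k-2}$ and $\ell=\Theta(\log n/\log k)$, the theorem follows. ∎
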